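\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sq}{\subseteq}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Rings of differential operators on hyperplane arrangements are Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ring of differential operators on any hyperplane arrangement in characteristic zero is finitely generated and Noetherian on both sides. This settles a problem left open by Holm and Nakashima. For any finite union of affine subspaces, the ring is finitely generated and right Noetherian. We also show, over every field, that the local cohomology modules of such a union have finite length as $D$-modules, and hence have finitely many associated primes.
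\end{abstract}

\section{Introduction}

Let $R$ be a finitely generated commutative algebra over a field $k$, and let $D_R$ be its ring of $k$-linear differential operators. Assume for the moment that $k$ has characteristic zero. When $R$ is regular, $D_R$ is a finitely generated Noetherian algebra. Bernstein, Gelfand and Gelfand showed that both properties fail for the cone over a smooth plane cubic \cite{BGG}, and it is a basic problem to decide for which singularities they survive.

They survive for reduced curves \cite{SS,Muh}. For affine semigroup rings, $D_R$ is finitely generated \cite{STr} and right Noetherian \cite{STa}. Tripp proved that $D_R$ is right Noetherian when $R$ is defined by a monomial ideal, and he determined the Stanley--Reisner rings for which it is left Noetherian \cite{Tripp}. The results on semigroup rings and monomial ideals rely on a torus action, which gives an explicit description of all the operators.

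A union of hyperplanes usually has no such action. Holm studied its differential operators and proved that $D_R$ is finitely generated when the arrangement is generic \cite{Holm}. Whether $D_R$ is Noetherian was left open, and is recorded as an open problem by Nakashima \cite{Nak}. He proved that the left and right Noetherian properties are equivalent for central arrangements, and that they hold for lines through the origin of a plane. He also showed that the associated graded ring of $D_R$ is not Noetherian once there are two such lines, so the problem cannot be solved by passing to symbols.

We solve the problem for all arrangements. They need not be generic, central or reduced.

\begin{theorem*}[\ref{thm-hyperplanes}]
Let $k$ be a field of characteristic zero, let $f\in k[x_1,\dots,x_n]$ be a product of polynomials of degree one, and let $R=k[x_1,\dots,x_n]/(f)$. Then $D_R$ is a finitely generated $k$-algebra, and it is left and right Noetherian.
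\end{theorem*}

The method applies to a larger class of rings. We call an ideal of $k[x_1,\dots,x_n]$ an \emph{arrangement ideal} if it can be obtained, by finitely many sums and intersections, from principal ideals generated by products of polynomials of degree one. Examples are all monomial ideals, the ideal of any finite union of affine subspaces, and the symbolic powers of the latter. The next result therefore contains Tripp's theorem on the right Noetherian property.

\begin{theorem*}[\ref{thm-subspaces}]
Let $k$ be a field of characteristic zero, $I$ an arrangement ideal and $R=k[x_1,\dots,x_n]/I$. Then $D_R$ is finitely generated and right Noetherian. If $I$ is homogeneous and $R$ is Gorenstein, then $D_R$ is also left Noetherian.
\end{theorem*}

Our last result concerns local cohomology. Lyubeznik used $D$-modules to prove that local cohomology modules of polynomial rings have finitely many associated primes \cite{Lyu93,Lyu11}. Katzman showed that this can fail for a hypersurface \cite{Kat}. Barrera, Madsen and Wheeler extended Lyubeznik's approach to Stanley--Reisner rings of $T$-spaces \cite{BMW}. We extend it to all arrangement ideals, in every characteristic.

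\begin{theorem*}[\ref{thm-lc}]
Let $k$ be any field, $I$ an arrangement ideal and $R=k[x_1,\dots,x_n]/I$. For every ideal $J\sq R$ and every $i$, the module $H^i_J(R)$ has finite length over $D_R$ and has finitely many associated primes.
\end{theorem*}

Here is the plan of the paper. Section \ref{scn-background} introduces the ring of operators on affine space that preserve finitely many powers of each hyperplane. In Section \ref{scn-euler} we show that, for a central arrangement, the homogeneous operators of order $r$ in this ring are generated in degrees bounded independently of $r$. We use the approximation method of Derksen and Sidman \cite{DS}, who applied it to logarithmic derivations. The bound gives a factorization of the higher Euler operators along each flat, which plays the role of a $b$-function. In Section \ref{scn-noeth} we deduce that the whole Weyl algebra is a Noetherian right module over our ring. This gives the right Noetherian property, and transposition gives the left one. Section \ref{scn-holonomic} treats holonomic modules and local cohomology.

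\section{Background} \label{scn-background}

The field $k$ is arbitrary unless we say otherwise.

\subsection{Differential operators on a polynomial ring}

Let $S=k[x_1,\dots,x_n]$, let $L$ be its fraction field, and put $D=D_S$. We have
$$D=\bigoplus_{\alpha\in\mathbb N^n}S\,\partial^{[\alpha]}\ \sq\ D_L=\bigoplus_{\alpha\in\mathbb N^n}L\,\partial^{[\alpha]},
\qquad \partial^{[\alpha]}(x^\beta)=\binom{\beta}{\alpha}x^{\beta-\alpha}.$$
In characteristic zero $D$ is the Weyl algebra, which is simple and Noetherian. Applying an operator to monomials shows that an element of $D_L$ preserving $S$ lies in $D$, and that an element of $D$ sending $S$ into an ideal $I$ lies in $ID$.

For an ideal $I\sq S$ let $\I(I)=\{P\in D: P(I)\sq I\}$. Restriction induces an isomorphism
\begin{equation}\label{eqn-quotient}
\I(I)/ID\ \cong\ D_{S/I};
\end{equation}
see \cite[\S1]{SS} or \cite[\S15.5]{MR}. It holds in every characteristic, because the modules of principal parts of $S$ are free.

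The \emph{transposition} $P\mapsto P^t$ is the involutive anti-automorphism of $D_L$ that fixes $L$ and sends $\partial^{[\alpha]}$ to $(-1)^{|\alpha|}\partial^{[\alpha]}$. It preserves $D$. It is classical in characteristic zero; for the general case see \cite[Prop.~2.9]{QG}.

Let $C$ be a ring with $S\sq C\sq D$, let $P\in C$ have order at most $e$, and let $f\in S$. The iterated commutators of $P$ with $f$ lie in $C$, and they vanish after $e+1$ steps. Hence
\begin{equation}\label{eqn-ore}
Pf^{j+e}\in f^jC\quad\text{and}\quad f^{j+e}P\in Cf^j\qquad\text{for all } j\geq0.
\end{equation}

\subsection{Modules supported on an affine subspace}

\begin{setup}\label{setup-F}
Let $F$ be a nonempty affine subspace of codimension $c\geq 0$, with ideal $I_F$. Choose affine coordinates $y_1,\dots,y_{n-c},z_1,\dots,z_c$ such that $I_F=(z_1,\dots,z_c)$. Let $D_y\sq D$ be the ring of differential operators in the variables $y$. The \emph{Euler operators} along $F$ are
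$$\theta_r=\sum_{|\alpha|=r}z^\alpha\partial_z^{[\alpha]}\qquad(r\geq0).$$
On polynomials homogeneous of degree $d$ in $z$, the operator $\theta_r$ is multiplication by $\binom dr$.

For a right $D$-module $M$, let $\Gamma_F(M)$ be the $D$-submodule of elements killed by a power of $I_F$. We say that $M$ is \emph{supported on $F$} if $M=\Gamma_F(M)$.
\end{setup}

We need the following explicit form of Kashiwara's equivalence.

\begin{lemma}\label{lemma-kashiwara}
Let $M$ be a right $D$-module supported on $F$, and consider the right $D_y$-module $N=\{u\in M: uI_F=0\}$.
\begin{enumerate}[(a)]
\item Each element of $M$ is uniquely a finite sum $\sum_\alpha u_\alpha\partial_z^{[\alpha]}$ with $u_\alpha\in N$. The map $N'\mapsto\bigoplus_\alpha N'\partial_z^{[\alpha]}$ is a bijection from the $D_y$-submodules of $N$ to the $D$-submodules of $M$.
\item Put $M_d=\bigoplus_{|\alpha|=d}N\partial_z^{[\alpha]}$. Then $M_dz_i\sq M_{d-1}$, and $\theta_r$ acts on $M_d$ as the scalar $\binom dr$.
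\end{enumerate}
\end{lemma}

\begin{proof}
The series $\varepsilon=\sum_r(-1)^r\theta_r$ acts on $S$ by setting $z=0$. It also acts on $M$, because each element is killed by almost all of its terms. On $S$ we have
$$\varepsilon z_i=0,\qquad \varepsilon\,\partial_z^{[\alpha]}z^\beta\varepsilon=\delta_{\alpha\beta}\,\varepsilon,\qquad \sum_\alpha z^\alpha\varepsilon\,\partial_z^{[\alpha]}=1.$$
Modulo any right ideal $I_F^jD$ these identities involve only finitely many terms. They therefore hold modulo every $I_F^jD$, and hence on $M$. Since $u\varepsilon=u$ for $u\in N$, they show that each $u\in M$ has a unique expansion as in (a), with $u_\alpha=uz^\alpha\varepsilon$. The bijection follows from this and from the equality $D=I_FD+\sum_\alpha D_y\partial_z^{[\alpha]}$.

For (b), use that $N$ is killed by the $z_i$ and by the $\theta_j$ with $j\geq1$, together with
$$\partial_z^{[\alpha]}z_i=z_i\partial_z^{[\alpha]}+\partial_z^{[\alpha-e_i]},\qquad
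\partial_z^{[\alpha]}\theta_r=\sum_j\binom{|\alpha|}{r-j}\theta_j\partial_z^{[\alpha]}.$$
Here $\partial_z^{[\alpha-e_i]}=0$ if $\alpha_i=0$. Both formulas are checked on monomials.
\end{proof}

\subsection{Operators attached to an arrangement}

An \emph{arrangement} $\cA$ is a finite set of affine hyperplanes. For $H\in\cA$ we fix an equation $\ell_H$ of degree one. The arrangement is \emph{central} if all the $\ell_H$ are homogeneous. A \emph{flat} is a nonempty intersection of members of $\cA$. The whole space counts as a flat.

\begin{definition}
For integers $a,b\geq0$ we put
$$D^{a,b}(\cA)=\{P\in D:\ P(\ell_H^jS)\sq\ell_H^jS\ \text{ for all } H\in\cA \text{ and } -a\leq j\leq b\}.$$
\end{definition}

This is a subring of $D$ containing $S$. The condition $P(\ell_H^jS)\sq\ell_H^jS$ is equivalent to $\ell_H^{-j}P\ell_H^j\in D$.

\begin{lemma}\label{lemma-basic}
Let $Q=\prod_{H\in\cA}\ell_H$. Let $\cB\sq\cA$ and $g=\prod_{H\in\cA\setminus\cB}\ell_H$.
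\begin{enumerate}[(a)]
\item $g^b\,D^{a,b}(\cB)\,g^a\sq D^{a,b}(\cA)$.
\item $g^{-m}D^{2m,2m}(\cA)\,g^m\sq D^{m,m}(\cA)$ for all $m\geq 0$.
\item $D^{a,b}(\cA)=Q^{-a}D^{0,a+b}(\cA)\,Q^a$ and $D^{a,b}(\cA)^t=D^{b,a}(\cA)$.
\item For every arrangement ideal $I$ there are an arrangement $\cA$ and an integer $b\geq 1$ such that $D^{0,b}(\cA)\sq\I(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $D$ preserve all localizations of $S$, and a principal fractional ideal is the intersection of its localizations at the primes of height one. So an operator $P\in D_L$ lies in $D^{a,b}(\cA)$ if and only if it satisfies the following condition at each prime $\fp$ of height one. If $\fp=(\ell_H)$ with $H\in\cA$, then $P$ preserves $\ell_H^jS_\fp$ for $-a\leq j\leq b$; otherwise $P$ preserves $S_\fp$.

In (a) and (b) there is nothing to check where $g$ is a unit. Let $\fp=(\ell)$ contain $g$. If $P\in D$ and $-a\leq j\leq b$, then $g^bPg^a$ maps $\ell^jS_\fp$ into $\ell^bS_\fp\sq\ell^jS_\fp$. This proves (a). Part (b) and the first equality in (c) hold because conjugation by a power of $\ell$ shifts the range of exponents. The second equality in (c) follows from $(\ell^{-j}P\ell^j)^t=\ell^jP^t\ell^{-j}$.

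The local description also shows that $D^{0,b}(\cA)$ preserves the ideal generated by $\prod_H\ell_H^{j_H}$ whenever $0\leq j_H\leq b$. It then preserves all sums and intersections of such ideals, which gives (d).
\end{proof}

\section{Euler operators along a flat} \label{scn-euler}

\subsection{A uniform bound on regularity}

In this subsection $S$ is a standard graded polynomial ring in $c$ variables, with homogeneous maximal ideal $\fm$. Modules are finitely generated and graded, and $\reg$ denotes Castelnuovo--Mumford regularity. If a linear form $x$ has a kernel of finite length on $T$, then
\begin{equation}\label{eqn-reg}
\reg T=\max\{\reg H^0_\fm(T),\ \reg T/xT\};
\end{equation}
see \cite[Ch.~4]{Eis}. The regularity of a module of finite length is its top degree.

The next lemma is a form of the approximation theorem of Derksen and Sidman \cite{DS}. We include the proof of the version that we need.

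\begin{lemma}\label{lemma-approx}
Let $T$ be generated in degrees at most $\rho$, and let $T\to T_i$ $(1\leq i\leq s)$ be graded surjections with $\reg T_i\leq\rho$. Suppose that the kernel of $T\to T_i$ is killed by a form $f_i$, and that $\fm^e\sq(f_1,\dots,f_s)$. Then $\reg T\leq\rho+ce$.
\end{lemma}

\begin{proof}
We may extend scalars and assume that $k$ is infinite. We use induction on $c$, the case $c=0$ being clear. Choose a nonzero linear form $x$ whose kernels on $T$ and on all the $T_i$ have finite length. By \eqref{eqn-reg}, the maps $T/xT\to T_i/xT_i$ satisfy the hypotheses over $S/(x)$. Hence $\reg T/xT\leq\rho':=\rho+(c-1)e$.

Let $Z=H^0_\fm(T)$. Since $x$ is a nonzerodivisor on $T/Z$, the module $Z/xZ$ embeds in $H^0_\fm(T/xT)$. Thus $Z_d=xZ_{d-1}$ for $d>\rho'$. The image of $Z_{\rho'+1}$ in $T_i$ lies in $H^0_\fm(T_i)_{\rho'+1}=0$. So $Z_{\rho'+1}$ is killed by every $f_i$, and therefore by $x^e$. It follows that $Z_d=0$ for $d>\rho'+e$, and \eqref{eqn-reg} finishes the proof.
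\end{proof}

\begin{lemma}\label{lemma-uniform}
Let $\ell_1,\dots,\ell_s$ be nonzero linear forms and let $b\geq1$. Let $V$ be a finite-dimensional vector space, placed in degree zero, and put $E=S\otimes_kV$. For each $i$ let $E_i\sq E$ be a submodule that contains $\ell_i^bE$ and is generated by elements of the form $\ell_i^j\otimes v$. Then
$$\reg\Big(E\big/\bigcap_iE_i\Big)\leq sbc^2.$$
In particular, $\bigcap_iE_i$ is generated in degrees at most $sbc^2+1$, whatever the dimension of $V$.
\end{lemma}

\begin{proof}
We use induction on $s$; for $s=0$ the quotient is zero. All the $E_i$ are extended from the polynomial subring $k[\ell_1,\dots,\ell_s]$. Extension from this subring preserves finite intersections and graded Betti numbers. We may therefore assume that the $\ell_i$ generate $\fm$, so that $\fm^{bc}\sq(\ell_1^b,\dots,\ell_s^b)$.

Put $T=E/\bigcap_jE_j$ and $T_i=E/\bigcap_{j\neq i}E_j$. The kernel of $T\to T_i$ is killed by $\ell_i^b$. Now apply Lemma \ref{lemma-approx} with $\rho=(s-1)bc^2$ and $e=bc$.
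\end{proof}

\subsection{Factoring the Euler operators}

We first compute the operators attached to a single hyperplane.

\begin{lemma}\label{lemma-one}
If $H=\{x_1=0\}$, then $D^{0,b}(\{H\})=\bigoplus_\alpha x_1^{\min(\alpha_1,b)}S\,\partial^{[\alpha]}$.
\end{lemma}

\begin{proof}
An operator $x_1^u\partial^{[\alpha]}$ with $u\geq\alpha_1$ preserves every ideal $x_1^jS$, and one with $u\geq b$ maps $S$ into $x_1^bS$. This gives one inclusion.

For the other, it is enough to show that a nonzero operator
$$P=\sum_{u<\min(v,b)}x_1^u\,\partial_1^{[v]}P_{uv},$$
where the $P_{uv}$ are operators in the remaining variables, does not lie in $D^{0,b}(\{H\})$. Choose $(u,v)$ with $P_{uv}\neq0$ and $u$ minimal. Choose a polynomial $q$ in the remaining variables with $P_{uv}(q)\neq0$. The coefficient of $x_1^u$ in $P(x_1^vq)$ is $P_{uv}(q)$. So $P$ does not preserve $x_1^{u+1}S$, although $u+1\leq b$.
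\end{proof}

\begin{proposition}\label{prop-euler}
Let $\cA$ be a central arrangement in the variables $z_1,\dots,z_c$, and let $B=D^{0,b}(\cA)$. Then $\theta_r\in B$ for all $r$, and $\theta_r\in z_1B+\dots+z_cB$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
We may assume that $b\geq1$. The operator $\theta_r$ preserves every homogeneous ideal, so it lies in $B$.

Let $V_r$ be the $k$-span of the $\partial^{[\alpha]}$ with $|\alpha|=r$. This space does not depend on the choice of linear coordinates. Put $E=k[z]\cdot V_r\cong k[z]\otimes_kV_r$, graded by the degree of the coefficients. Apply Lemma \ref{lemma-one} in linear coordinates whose first member is $\ell_H$. It shows that $E_H=E\cap D^{0,b}(\{H\})$ contains $\ell_H^bE$ and is generated by elements $\ell_H^j\otimes v$. By Lemma \ref{lemma-uniform}, the module $E\cap B=\bigcap_HE_H$ is generated in degrees at most $|\cA|bc^2+1$.

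This bound does not depend on $r$, whereas $\theta_r$ is an element of $E\cap B$ of degree $r$. So $\theta_r\in\sum_iz_i(E\cap B)$ as soon as $r>|\cA|bc^2+1$.
\end{proof}

The decomposition by homogeneous order and by hyperplane used here goes back, for $b=1$, to Holm \cite{Holm}.

We return to an arbitrary arrangement $\cA$ in $n$ variables, and we fix $a,b\geq 0$. For each flat $F$ choose coordinates as in Setup \ref{setup-F}, and put
$$\cA_F=\{H\in\cA:F\sq H\},\qquad Q_F=\prod_{H\in\cA_F}\ell_H,\qquad g_F=\prod_{H\in\cA\setminus\cA_F}\ell_H.$$
The members of $\cA_F$ are defined by linear forms in $z$, and the polynomial $g_F|_{z=0}\in k[y]$ is nonzero. Put $\nu=a|\cA_F|$. Evaluating on polynomials that are homogeneous in $z$ gives
\begin{equation}\label{eqn-Theta}
\Theta_r:=Q_F^{-a}\,\theta_r\,Q_F^a=\sum_{j=0}^r\binom{\nu}{r-j}\theta_j.
\end{equation}

\begin{definition}\label{def-adapted}
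A subalgebra $C\sq D$ is \emph{adapted} to $(F,a,b)$ if
\begin{enumerate}[(i)]
\item $C$ contains $S$, $D_y$ and all the $\theta_r$;
\item $\Theta_r\in z_1C+\dots+z_cC$ for all sufficiently large $r$;
\item $g_F^b\,C\,g_F^a\sq D^{a,b}(\cA)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-adapted}
There is a subalgebra adapted to $(F,a,b)$. In characteristic zero there is a finitely generated one.
\end{proposition}

\begin{proof}
Take $C=D^{a,b}(\cA_F)$. It contains $S$ and $D_y$, and it satisfies (iii) by Lemma \ref{lemma-basic}(a). Apply Proposition \ref{prop-euler} to $\cA_F$, viewed in the variables $z$, with $a+b$ in place of $b$. Conjugating as in Lemma \ref{lemma-basic}(c), we obtain (ii), and we see that all the $\Theta_r$ lie in $C$. Since the system \eqref{eqn-Theta} is unitriangular, the $\theta_r$ lie in $C$ too.

In characteristic zero we have $\theta_r=\binom{\theta_1}{r}$ and $\Theta_r=\binom{\theta_1+\nu}{r}$. Fix one factorization $\Theta_{r_0}=\sum_iz_iP_i$ with $P_i\in C$. For $r\geq r_0$ we have $\Theta_r\in\Theta_{r_0}k[\theta_1]$. So the subalgebra generated by $S$, $D_y$, $\theta_1$ and $P_1,\dots,P_c$ is adapted.
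\end{proof}

\section{The Noetherian property and finite generation} \label{scn-noeth}

\subsection{Submodules over an adapted subalgebra}

In this subsection $k$ is still arbitrary. We fix a flat $F$, a subalgebra $C$ adapted to $(F,a,b)$, and a right $D$-module $M$ supported on $F$. We write $g=g_F$ and use the notation of Lemma \ref{lemma-kashiwara}. Choose $r_0\geq0$ such that Definition \ref{def-adapted}(ii) holds for all $r>r_0$, and put
$$X=M_0\oplus M_1\oplus\dots\oplus M_{r_0}.$$
As a $D_y$-module, $X$ is a direct sum of finitely many copies of $N$.

\begin{lemma}\label{lemma-detect}
If $W\sq W'$ are $C$-submodules of $M$ with $W\cap X=W'\cap X$, then $W=W'$. Consequently, if $M$ is Noetherian (respectively, of finite length) over $D$, then it is Noetherian (respectively, of finite length) over $C$.
\end{lemma}

\begin{proof}
Distinct integers $d\geq0$ give distinct sequences $\big(\binom dr\big)_{r\geq0}$ in $k$. By Lemma \ref{lemma-kashiwara}(b), every $C$-submodule of $M$ is therefore the sum of its intersections with the $M_d$.

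Suppose that $W\neq W'$, and choose $w\in(W'\cap M_d)\setminus W$ with $d$ minimal. Then $d>r_0$, and $wz_i\in W$ for all $i$ by minimality. By \eqref{eqn-Theta}, the operator $\Theta_r$ acts on $M_d$ as $\binom{d+\nu}{r}$. Taking $r=d+\nu$ gives
$$w=w\,\Theta_{d+\nu}\in\sum_iwz_iC\sq W,$$
a contradiction.

If $M$ is Noetherian or of finite length over $D$, then $N$ has the same property over $D_y$ by Lemma \ref{lemma-kashiwara}(a), and so does $X$. This gives the last assertion.
\end{proof}

For a $C$-submodule $W\sq M$ put
$$W^{\sat}=\{u\in M: ug^j\in W\text{ for some }j\geq0\}.$$
This is a $C$-submodule by \eqref{eqn-ore}.

\begin{lemma}\label{lemma-sat}
Suppose that $M\neq0$ and that $g$ acts injectively on $M$. For every $C$-submodule $W\sq M$ there is a nonzero $D$-submodule $M'\sq M$ such that $M'\cap W^{\sat}=M'\cap W$.
\end{lemma}

\begin{proof}
Let $h=g|_{z=0}\in k[y]$. The polynomials $h$ and $g$ act in the same way on $N$, so $h$ acts injectively on $X$. Also $(h-g)^{r_0+1}$ kills $X$. If $u\in X$ and $ug^j\in W$, then expanding $h^{j+r_0}=(g+(h-g))^{j+r_0}$ shows that $uh^{j+r_0}\in W$. Thus every nonzero $D_y$-submodule of $W^{\sat}\cap X$ meets $W$ nontrivially.

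Choose a $D_y$-submodule $Y\sq X$ that is maximal subject to $Y\cap W=0$. Then $Y\cap W^{\sat}=0$ by the previous paragraph. By maximality, $X'=Y\oplus(W\cap X)$ is an essential $D_y$-submodule of $X$. Moreover
\begin{equation}\label{eqn-Xprime}
X'\cap W^{\sat}=W\cap X.
\end{equation}
Let
$$N'=\{u\in N: u\,\partial_z^{[\alpha]}\in X'\text{ for all }|\alpha|\leq r_0\}.$$
This is a finite intersection of preimages of $X'$ under $D_y$-linear maps. Hence it is essential in $N$, and in particular nonzero.

The $D$-submodule $M'=\bigoplus_\alpha N'\partial_z^{[\alpha]}$ satisfies $M'\cap X\sq X'$. By \eqref{eqn-Xprime}, the $C$-submodules $M'\cap W\sq M'\cap W^{\sat}$ have the same intersection with $X$. They are equal by Lemma \ref{lemma-detect}.
\end{proof}

\subsection{The Weyl algebra as a right module}

We can now prove the result from which the first two theorems of the introduction follow. Comparing a submodule with its product by a right ideal of a larger ring is a standard device for idealizers \cite{Rob,SS}. The rewriting of words in Step 1 is the usual argument for corner rings; compare \cite{MS}.

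\begin{theorem}\label{thm-weyl}
Let $k$ have characteristic zero, let $\cA$ be an arrangement and let $b\geq0$. There is a finitely generated subalgebra $A\sq D^{0,b}(\cA)$ such that $D$ is a Noetherian right $A$-module. Consequently, every ring between $D^{0,b}(\cA)$ and $D$ is a finitely generated, right Noetherian $k$-algebra.
\end{theorem}

\begin{proof}
For each flat $F$, Proposition \ref{prop-adapted} gives a finitely generated subalgebra $C_F$ adapted to $(F,0,b)$. Let $A$ be the algebra generated by $S$ and the finitely many subspaces $g_F^bC_F$. It is contained in $D^{0,b}(\cA)$.

\medskip\noindent
\emph{Step 1: $A$ is finitely generated.} Fix $F$, and write $C=C_F$ and $f=g_F^b$. It suffices to show that the algebra $k+fC$ is finitely generated.

The ideal $CfC$ is stable under commutation with $\theta_1$. So it contains each component of $f$ that is homogeneous in $z$. In particular it contains the nonzero element $f|_{z=0}$ of the simple ring $D_y$. Hence $1=\sum_{i=1}^eu_ifv_i$ for some $u_i,v_i\in C$.

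Put $u_0=v_0=1$, and let $G$ be a finite generating set of $C$ that contains $1$. For $\gamma_1,\dots,\gamma_s\in G$ we have
$$f\gamma_1\cdots\gamma_s=\sum_{1\leq i_1,\dots,i_{s-1}\leq e}(f\gamma_1u_{i_1})(fv_{i_1}\gamma_2u_{i_2})\cdots(fv_{i_{s-1}}\gamma_s).$$
So $k+fC$ is generated by the elements $fv_i\gamma u_j$ with $\gamma\in G$ and $0\leq i,j\leq e$.

\medskip\noindent
\emph{Step 2: $D$ is Noetherian over $A$.} Suppose not. Since $D$ is right Noetherian, it has a quotient right module $\widetilde M$ that is not Noetherian over $A$, but all of whose proper $D$-module quotients are. Let $U_1\subsetneq U_2\subsetneq\cdots$ be a strictly increasing chain of $A$-submodules of $\widetilde M$.

Choose a flat $F$ that is minimal subject to $M:=\Gamma_F(\widetilde M)\neq0$. Such a flat exists because the whole space is a flat. Write $g=g_F$ and $C=C_F$. If $H\notin\cA_F$, then an element of $M$ killed by $\ell_H$ is killed by a power of $I_F+(\ell_H)$. This is either the unit ideal or the ideal of a smaller flat, so the element is zero. Thus $g$ acts injectively on $M$.

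Consider the $C$-submodules $W_i=(U_i\cap M)\,g^bC$ of $M$. By Lemma \ref{lemma-detect}, they are equal to a fixed $W$ for all large $i$. Since $g^bC\sq A$, we have
$$W\ \sq\ U_i\cap M\ \sq\ W^{\sat}\qquad\text{for all large } i.$$
Lemma \ref{lemma-sat} now gives a nonzero $D$-submodule $M'\sq M$ with $U_i\cap M'=W\cap M'$ for all large $i$. The images of the $U_i$ in the proper quotient $\widetilde M/M'$ also stabilize. Hence the chain $(U_i)$ stabilizes, a contradiction.

\medskip
Finally, any ring between $A$ and $D$ is a Noetherian right $A$-module. It is therefore a right Noetherian ring, and it is generated as an algebra by $A$ and finitely many further elements.
\end{proof}

\begin{remark}
The side matters in Theorem \ref{thm-weyl}. For the origin in the affine line we have $D^{0,1}=k+xD$. This ring acts on the left of the infinite-dimensional space $D/xD$ by scalars. So $D$ is not finitely generated as a left $D^{0,1}$-module.
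\end{remark}

\subsection{Differential operators on arrangements}

\begin{theorem}\label{thm-subspaces}
Let $k$ be a field of characteristic zero, $I\sq S$ an arrangement ideal and $R=S/I$. Then $\I(I)$ and $D_R$ are finitely generated and right Noetherian. If $I$ is homogeneous and $R$ is Gorenstein, then $D_R$ is also left Noetherian.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma-basic}(d), the ring $\I(I)$ lies between some $D^{0,b}(\cA)$ and $D$. Theorem \ref{thm-weyl} gives the statement for $\I(I)$, and \eqref{eqn-quotient} gives it for $D_R$.

For the last statement we use a theorem of Yekutieli \cite[Cor.~4.9]{Yek}, in the form given by Quinlan-Gallego \cite[Thm.~4.4]{QG}: if $R$ is a Gorenstein $\mathbb N$-graded algebra that is finitely generated over the field $R_0=k$, then $D_R$ is isomorphic to its opposite ring.
\end{proof}

\begin{theorem}\label{thm-hyperplanes}
Let $k$ be a field of characteristic zero, let $f\in S$ be a product of polynomials of degree one, and let $R=S/(f)$. Then $\I(fS)$ and $D_R$ are finitely generated $k$-algebras, and both are left and right Noetherian.
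\end{theorem}

\begin{proof}
By Theorem \ref{thm-subspaces} and \eqref{eqn-quotient}, it remains to show that $\I(fS)=D\cap fDf^{-1}$ is left Noetherian. The anti-automorphism $P\mapsto fP^tf^{-1}$ of $D_L$ interchanges $D$ and $fDf^{-1}$. It therefore restricts to an anti-automorphism of the right Noetherian ring $\I(fS)$.
\end{proof}

\begin{remark}
Some hypothesis is needed for the left Noetherian property in Theorem \ref{thm-subspaces}, because it fails for certain Stanley--Reisner rings \cite{Tripp}. The hypothesis on the characteristic is needed as well. In positive characteristic even $D_{k[x]}$ is neither Noetherian nor finitely generated.
\end{remark}

\section{Holonomic modules and local cohomology} \label{scn-holonomic}

In this section $k$ is any field. We use holonomic left $D$-modules in the characteristic-free sense of Lyubeznik \cite{Lyu11}, which builds on work of Bernstein and Bavula. We need only the following facts from \cite{Lyu11}. The module $S$ is holonomic. Submodules and quotients of a holonomic module are holonomic, and so is its localization at any element of $S$. Every holonomic module has finite length. We call a right module holonomic if transposition turns it into a holonomic left module.

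\begin{theorem}\label{thm-holonomic}
Let $\cA$ be an arrangement and let $m\geq0$. Every holonomic left or right $D$-module has finite length over $D^{m,m}(\cA)$.
\end{theorem}

\begin{proof}
Write $A_m=D^{m,m}(\cA)$. Since $A_m^t=A_m$, it suffices to treat right modules. We prove the following by induction on the dimension of the flat $F$: a holonomic right module $M$ supported on $F$ has finite length over $A_m$ for every $m$. The theorem is the case where $F$ is the whole space.

We may assume that $M$ is simple over $D$. Put $g=g_F$. Suppose first that $g$ is not injective on $M$. Then some $\ell_H$ with $H\notin\cA_F$ kills a nonzero element. So $F\cap H$ is a smaller flat, the simple module $M$ is supported on it, and the inductive hypothesis applies.

Now suppose that $g$ is injective, so that $M$ embeds in the holonomic module $M_g$. Each composition factor of $M_g/M$ is supported on $F$, and $g$ is not injective on it. By the previous paragraph, $M_g/M$ has finite length over $A_{2m}$.

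Let $(U_i)$ be an increasing or decreasing sequence of $A_m$-submodules of $M$. We must show that it stabilizes. Let $C$ be adapted to $(F,m,m)$. By Lemma \ref{lemma-detect}, $M$ has finite length over $C$. So the modules $U_ig^mC$ are equal to a fixed $W$ for all large $i$. Since $M$ is simple, Lemma \ref{lemma-sat} gives $W^{\sat}=W$.

Put $U_i'=U_ig^{-m}\sq M_g$. By Lemma \ref{lemma-basic}(b), these are $A_{2m}$-submodules of $M_g$, so their images in $M_g/M$ stabilize. For large $i$ we have $Wg^m\sq U_i$, because $g^mCg^m\sq A_m$, and we also have $U_ig^m\sq W$. In other words,
$$W\sq U_i'\qquad\text{and}\qquad U_i'\,g^{2m}\sq W.$$
It follows that $W\sq U_i'\cap M\sq W^{\sat}=W$. Thus the intersections $U_i'\cap M$ stabilize as well. Hence $(U_i')$ stabilizes, and so does $(U_i)$.
\end{proof}

\begin{theorem}\label{thm-lc}
Let $k$ be any field, $I\sq S$ an arrangement ideal and $R=S/I$. For every $f\in R$ the module $R_f$ has finite length over $D_R$. For every ideal $J\sq R$ and every $i$, the module $H^i_J(R)$ has finite length over $D_R$ and has finitely many associated primes.
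\end{theorem}

\begin{proof}
By Lemma \ref{lemma-basic}(d), we have $D^{m,m}(\cA)\sq\I(I)$ for some $\cA$ and $m$. Lift $f$ to $S$. By Theorem \ref{thm-holonomic}, the holonomic module $S_f$ has finite length over $\I(I)$. By \eqref{eqn-ore}, $I_f$ is an $\I(I)$-submodule. The action on $R_f=S_f/I_f$ factors through $D_R$, so $R_f$ has finite length over $D_R$.

The \v{C}ech complex on a set of generators of $J$ is a complex of $D_R$-modules whose terms are finite sums of such localizations. Hence $H^i_J(R)$ has finite length.

We finish with Lyubeznik's argument \cite{Lyu93}. It suffices to show that a simple $D_R$-module $T$ has only one associated prime. If $\fp$ is associated to $T$, then the elements killed by a power of $\fp$ form a nonzero $D_R$-submodule, which must be all of $T$. So every associated prime of $T$ contains $\fp$. As $\fp$ was an arbitrary associated prime, it is the only one.
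\end{proof}

\begin{thebibliography}{BMW17}

\bibitem[BMW17]{BMW} R.~Barrera, J.~Madsen and A.~K.~Wheeler, \emph{Finiteness of associated primes of local cohomology modules over Stanley--Reisner rings}, preprint, 2017.

\bibitem[BGG72]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Differential operators on a cubic cone}, Russian Math. Surveys 27 (1972), 169--174.

\bibitem[DS04]{DS} H.~Derksen and J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004), 104--123.

\bibitem[Eis05]{Eis} D.~Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics 229, Springer, 2005.

\bibitem[Hol04]{Holm} P.~Holm, \emph{Differential operators on hyperplane arrangements}, Comm. Algebra 32 (2004), 2177--2201.

\bibitem[Kat02]{Kat} M.~Katzman, \emph{An example of an infinite set of associated primes of a local cohomology module}, J. Algebra 252 (2002), 161--166.

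\bibitem[Lyu93]{Lyu93} G.~Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993), 41--55.

\bibitem[Lyu11]{Lyu11} G.~Lyubeznik, \emph{A characteristic-free proof of a basic result on $D$-modules}, J. Pure Appl. Algebra 215 (2011), 2019--2023.

\bibitem[MR01]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[MS81]{MS} S.~Montgomery and L.~W.~Small, \emph{Fixed rings of Noetherian rings}, Bull. London Math. Soc. 13 (1981), 33--38.

\bibitem[Muh88]{Muh} J.~L.~Muhasky, \emph{The differential operator ring of an affine curve}, Trans. Amer. Math. Soc. 307 (1988), 705--723.

\bibitem[Nak13]{Nak} N.~Nakashima, \emph{The Noetherian properties of the rings of differential operators on central 2-arrangements}, Comm. Algebra 41 (2013), 2114--2131.

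\bibitem[QG20]{QG} E.~Quinlan-Gallego, \emph{Symmetry on rings of differential operators}, arXiv:2005.08236.

\bibitem[Rob72]{Rob} J.~C.~Robson, \emph{Idealizers and hereditary Noetherian prime rings}, J. Algebra 22 (1972), 45--81.

\bibitem[ST04]{STr} M.~Saito and W.~N.~Traves, \emph{Finite generation of rings of differential operators of semigroup algebras}, J. Algebra 278 (2004), 76--103.

\bibitem[ST09]{STa} M.~Saito and K.~Takahashi, \emph{Noetherian properties of rings of differential operators of affine semigroup algebras}, Osaka J. Math. 46 (2009), 529--556.

\bibitem[SS88]{SS} S.~P.~Smith and J.~T.~Stafford, \emph{Differential operators on an affine curve}, Proc. London Math. Soc. (3) 56 (1988), 229--259.

\bibitem[Tri97]{Tripp} J.~R.~Tripp, \emph{Differential operators on Stanley--Reisner rings}, Trans. Amer. Math. Soc. 349 (1997), 2507--2523.

\bibitem[Yek98]{Yek} A.~Yekutieli, \emph{Residues and differential operators on schemes}, Duke Math. J. 95 (1998), 305--341.

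\end{thebibliography}

\end{document}
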